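\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Cordero-Erausquin's transport inequality\\ with a remainder term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cordero-Erausquin proved that the transport--entropy inequality for a measure $e^{-V}dx$ and the Bregman cost of $V$ has a dimension-free remainder, governed by the Cheeger constant. We give a short proof of his theorem in full generality, with the explicit constant $1/64$. The remainder comes from applying Cheeger's inequality to the $n$ functions $v_i|v_i|/(1+|v|)$, where $v$ is the recentred and rescaled displacement, and summing. The proof needs no regularity theory for the Monge--Amp\`ere equation, no averaging over directions and no auxiliary scalar Orlicz--Poincar\'e inequality.
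\end{abstract}

\section{Introduction}

Let $V:\R^n\to\R$ be locally Lipschitz, not necessarily convex. Assume that $d\mu=e^{-V}dx$ is a probability measure and that
\begin{equation}\label{hyp}
\int\big(|x|^2+|\nabla V|^2\big)\,d\mu<\infty .
\end{equation}
Write $\bar g=\int g\,d\mu$. The Cheeger constant $h\in[0,\infty)$ of $\mu$ is the largest constant such that
\begin{equation}\label{cheeger}
h\int|g-\bar g|\,d\mu\le\int|\nabla g|\,d\mu
\end{equation}
for all smooth $g\in L^1(\mu)$. By mollification, \eqref{cheeger} holds for all Lipschitz $g$. Put
\[
c_V(x,y)=V(y)-V(x)-\nabla V(x)\cdot(y-x),\qquad \N(t)=\min(t^2,t).
\]
The relative entropy of a probability measure $\nu$ is $H(\nu\|\mu)=\int f\log f\,d\mu$ if $\nu=f\mu$, and $+\infty$ if $\nu$ has no density. For a cost $K$, let $\W_K(\mu,\nu)$ be the infimum of $\int K\,d\pi$ over the couplings $\pi$ of $\mu$ and $\nu$. Since $c_V$ may change sign, we admit only couplings under which the positive part $K^+$ is integrable. As usual, $W_1=\W_{|y-x|}$.

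\subsection*{Known results}

The inequality $\W_{c_V}(\mu,\nu)\le H(\nu\|\mu)$ is due, in dual form, to Bobkov and Ledoux~\cite{BL}. For Gaussian $\mu$ it is Talagrand's inequality, for which remainder terms were found by Barthe and Kolesnikov~\cite{BK} on the line and by Fathi, Indrei and Ledoux~\cite{FIL} on $\R^n$. The main theorem of Cordero-Erausquin~\cite{CE} states that there is a universal $c>0$ such that, whenever $\nu$ and $\mu$ have the same barycenter,
\begin{align}
H(\nu\|\mu)&\ge \W_{c_V+c\,\N(h|y-x|)}(\mu,\nu),\label{ce1}\\
H(\nu\|\mu)&\ge \W_{c_V}(\mu,\nu)+c\,\W_{\N(h|y-x|)}(\mu,\nu),\label{ce2}\\
H(\nu\|\mu)&\ge \W_{c_V}(\mu,\nu)+c\,\N\big(h\,W_1(\mu,\nu)\big).\label{ce3}
\end{align}

The proof in \cite{CE} is the only one I know of. Thomas~\cite{Th} adapts it to convex measures, using the same regularity theory and spherical averaging. Later stability results for Talagrand's inequality, such as \cite{Mik,KP}, use other methods, but they concern Gaussian or uniformly log-concave $\mu$ and have different remainders.

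Following \cite{CE02}, the proof in \cite{CE} starts from the Brenier map and the gap in the inequality $\log\det(I+A)\le\tr A$. It then uses three further tools:
\begin{enumerate}
\item[(a)] the $W^{2,1}_{\rm loc}$ regularity theory for the Monge--Amp\`ere equation \cite{DF,Mo};
\item[(b)] a matrix inequality that bounds the gap below by an average over the sphere, together with a moment comparison for linear forms on the sphere;
\item[(c)] the Orlicz--Poincar\'e inequality of Bobkov and Houdr\'e \cite{BH}, applied in each direction.
\end{enumerate}

\subsection*{What is new}

We keep the starting point and dispense with (a), (b) and (c). We work with
\[
\Phi(t)=\frac{t^2}{1+t}=t-1+\frac1{1+t},\qquad t\ge0 .
\]
This function is increasing, convex and $1$-Lipschitz, with $\Phi(2t)\le4\Phi(t)$ and $\Phi\ge\N/2$.

\begin{theorem}
Let $\nu$ be a probability measure on $\R^n$ with finite first moment. Set
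\[
b=\int y\,d\nu-\int x\,d\mu,\qquad
K_b(x,y)=c_V(x,y)+\tfrac1{32}\,\Phi\big(h|y-x-b|\big).
\]
Then $\W_{K_b}(\mu,\nu)\le H(\nu\|\mu)$. In particular, if $b=0$, then \eqref{ce1}--\eqref{ce3} hold with $c=1/64$.
\end{theorem}

The last assertion follows at once from the first. The bound $\Phi\ge\N/2$ gives \eqref{ce1}, and minimizing the two parts of the cost separately gives \eqref{ce2}. For \eqref{ce3}, first use Jensen's inequality: $\int\Phi(h|y-x|)\,d\pi\ge\Phi(hW_1(\mu,\nu))$ for every coupling $\pi$.

The contribution is the proof, and the constant is a by-product. (The constant in \cite{CE} is unspecified; the estimates there lose a factor of more than $1536$.) Tools (b) and (c) are replaced by one chain-rule computation, given in Section~\ref{sec:lemma}. Tool (a) is replaced by Fatou's lemma, applied to a majorant of $\log\det(I+A)$ that is bounded below. The possibility of using McCann's weak theory in place of (a) is mentioned in \cite{CE} but not carried out. It needs an argument, because the almost-everywhere derivative alone does not control the displacement: consider the map $x\mapsto x+\operatorname{sign}x$. We also prove the reduction from a general $\nu$ to a convenient one, a step that is only asserted in \cite{CE}.

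Beyond elementary analysis, we use just the following standard facts, which are also used in~\cite{CE}.

\medskip
\noindent\textbf{The Brenier map} (\cite{Br,Mc}; see \cite[Theorems 2.12 and 4.8]{V1} and, for Alexandrov's theorem, \cite[Theorem 14.25]{V2}).
\emph{Let $\rho_0,\rho_1$ be probability densities on $\R^n$ with finite second moments and $\rho_0>0$. There is a convex $\psi:\R^n\to\R$ whose gradient $T$ pushes $\rho_0\,dx$ forward to $\rho_1\,dx$. For almost every $x$ there is a symmetric matrix $DT(x)\ge0$ such that $T(x+z)=T(x)+DT(x)z+o(|z|)$ as $z\to0$ with $x+z$ in the domain of $T$, and}
\begin{equation}\label{jac}
\rho_0(x)=\rho_1(T(x))\det DT(x).
\end{equation}

\section{Cheeger's inequality for maps}\label{sec:lemma}

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, and the $i$th row of $Du$ is $\nabla u_i$.

\begin{lemma}
If $u:\R^n\to\R^n$ is smooth and $Du$ is bounded, then
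\[
\int\Phi\big(h|u-\bar u|\big)\,d\mu\le16\int\Phi\big(\|Du\|\big)\,d\mu .
\]
\end{lemma}

Squaring a function about its median is the classical device of Maz'ya and Cheeger (see \cite[Section 2]{Mil}), and the coordinatewise signed square is the Mazur map from $\ell_2$ to $\ell_1$ (see \cite{Es} for its use in Poincar\'e inequalities). The point here is to divide all the coordinates by the same factor $1+|v|$.

\begin{proof}
We may assume $h>0$. Let $m_i$ be a $\mu$-median of $u_i$, and set
\[
v=h(u-m),\qquad r=|v|,\qquad s=\|Du\|,\qquad g_i=\frac{v_i|v_i|}{1+r}.
\]
Then $\sum_i|g_i|=\Phi(r)$, and $0$ is a median of each $g_i$. Where $r=0$ we have $\nabla g_i=0$, because $|g_i|\le r^2$. Elsewhere
\[
\nabla g_i=\frac{|v_i|}{1+r}\Big(2\nabla v_i-\frac{v_i}{1+r}\nabla r\Big).
\]
The bracket is the $i$th row of $B\,Dv$, where the symmetric matrix $B=2I-\frac{vv^{\mathsf T}}{r(1+r)}$ has eigenvalues in $[1,2]$. By Cauchy--Schwarz,
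\[
\sum_i|\nabla g_i|\le\frac{r}{1+r}\,\|B\,Dv\|\le h\,\frac{2rs}{1+r}.
\]
In particular $g_i$ is Lipschitz. A median minimizes $a\mapsto\int|g_i-a|\,d\mu$, so \eqref{cheeger} gives $h\int|g_i|\,d\mu\le\int|\nabla g_i|\,d\mu$. Summing over $i$, we get
\[
\int\Phi(r)\,d\mu\le\int\frac{2rs}{1+r}\,d\mu\le\frac12\int\Phi(r)\,d\mu+2\int\Phi(s)\,d\mu,
\]
where the second inequality comes from the identity
\[
\Phi(r)+4\Phi(s)-\frac{4rs}{1+r}=\frac{(r-2s)^2+r^2s}{(1+r)(1+s)} .
\]
All the integrals are finite, since $r$ grows at most linearly. Hence $\int\Phi(r)\,d\mu\le4\int\Phi(s)\,d\mu$.

Finally, $h|u-\bar u|=|v-\bar v|\le r+\bar r$. Convexity, the bound $\Phi(2t)\le4\Phi(t)$ and Jensen's inequality give
\[
\int\Phi(r+\bar r)\,d\mu\le2\int\Phi(r)\,d\mu+2\Phi(\bar r)\le4\int\Phi(r)\,d\mu.\qedhere
\]
\end{proof}

\section{Proof of the Theorem}

We may assume that $\nu=f\mu$ and $H(\nu\|\mu)<\infty$.

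\subsection*{Step 1. A majorant of the log-determinant}

For a symmetric matrix $A$ with eigenvalues $\lambda_i\ge-1$, put $G(A)=\tr A-\frac12\Phi(\|A\|)$. Then
\begin{equation}\label{G}
G(A)\ge\log\det(I+A)\qquad\text{and}\qquad G(A)\ge-2n .
\end{equation}
The first bound is of a familiar kind (compare \cite{FMP,Th}). It is trivial if some $\lambda_i=-1$, and otherwise follows by summing
\[
\lambda_i-\log(1+\lambda_i)=\int_0^1\frac{t\lambda_i^2}{1+t\lambda_i}\,dt\ge\frac{\lambda_i^2}{2(1+\|A\|)} .
\]
The second holds because $G(A)\ge\tr A-\|A\|\ge\sum_i(\lambda_i-|\lambda_i|)$.

\subsection*{Step 2. Compactly supported $\nu$}

Let $T=\nabla\psi$ be the Brenier map from $\mu$ to $\nu$. It is bounded. Put $u(x)=T(x)-x$ and $A=DT-I$, so that $\bar u=b$. Taking logarithms in \eqref{jac} and using \eqref{G}, we get
\begin{equation}\label{point}
V(T(x))-V(x)\le\log f(T(x))+G(A(x))\qquad\text{for almost every }x.
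\end{equation}
We claim that $G(A)\in L^1(\mu)$ and
\begin{equation}\label{claim}
\int G(A)\,d\mu\le\int\nabla V\cdot u\,d\mu-\frac1{32}\int\Phi\big(h|u-\bar u|\big)\,d\mu .
\end{equation}
Granting this, subtract $\nabla V\cdot u$ from both sides of \eqref{point} and integrate. Since $\int\log f(T)\,d\mu=H(\nu\|\mu)$, we obtain the required bound
\begin{equation}\label{compact}
\int K_b(x,T(x))\,d\mu(x)\le H(\nu\|\mu),
\end{equation}
and the integrand has integrable positive part.

To prove the claim, fix a smooth compactly supported probability density $\eta$, and set
\[
T_\varepsilon(x)=\int T(x-\varepsilon z)\,\eta(z)\,dz,\qquad u_\varepsilon(x)=T_\varepsilon(x)-x,\qquad A_\varepsilon=Du_\varepsilon .
\]
The map $T_\varepsilon$ is the gradient of a smooth convex function, so $A_\varepsilon$ is symmetric and $A_\varepsilon\ge-I$. As $T$ is bounded, each $A_\varepsilon$ is bounded and $|u_\varepsilon|\le\|T\|_\infty+|x|$. By \eqref{hyp}, the locally Lipschitz field $e^{-V}u_\varepsilon$ and its divergence are both integrable. The divergence therefore has integral zero, that is, $\int\tr A_\varepsilon\,d\mu=\int\nabla V\cdot u_\varepsilon\,d\mu$. Together with the Lemma, this gives \eqref{claim} for the pair $(u_\varepsilon,A_\varepsilon)$.

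Now let $\varepsilon\to0$. At each point where $T$ is differentiable, $T_\varepsilon(x)\to T(x)$ and
\[
DT_\varepsilon(x)=\int\frac{T(x-\varepsilon z)-T(x)}{\varepsilon}\,\nabla\eta(z)^{\mathsf T}dz
\ \longrightarrow\ -DT(x)\int z\,\nabla\eta(z)^{\mathsf T}dz=DT(x).
\]
The right side of \eqref{claim} passes to the limit by dominated convergence. On the left, Fatou's lemma applies, because $G$ is continuous and $G(A_\varepsilon)\ge-2n$. This proves the claim.

\subsection*{Step 3. General $\nu$}

We couple the tail of $\nu$ independently with $\mu$, so we first check that $K_b^+\in L^1(\mu\otimes\nu)$. By \eqref{hyp} and the first moment of $\nu$, it suffices to show that $V^-\in L^1(\mu)$ and $V^+\in L^1(\nu)$. The former follows from \eqref{point} for any one compactly supported target of finite entropy, since there $V\circ T$ is bounded and the right side is integrable. For the latter, Young's inequality $ft\le f\log f+e^t$ with $t=V(y)-|y|$ gives
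\[
fV\le f|y|+f\log f+e^{V-|y|},
\]
and each term on the right is $\mu$-integrable.

Let $B_R=\{|y|\le R\}$, with $R$ so large that $p_R=\nu(B_R)>0$. Step 2 applies to $\nu_R=p_R^{-1}\nu|_{B_R}$. Let $b_R$ be the corresponding difference of barycenters and $\pi_R$ the coupling in \eqref{compact}. Then $p_R\pi_R+\mu\otimes(\nu|_{B_R^c})$ is a coupling of $\mu$ and $\nu$. Since $K_b\le K_{b_R}+h|b-b_R|$,
\[
\W_{K_b}(\mu,\nu)\le p_RH(\nu_R\|\mu)+h|b-b_R|+\iint_{|y|>R}K_b^+\,d\mu(x)\,d\nu(y).
\]
As $R\to\infty$, the last two terms tend to $0$, while
\[
p_RH(\nu_R\|\mu)=\int_{B_R}f\log f\,d\mu-p_R\log p_R\ \longrightarrow\ H(\nu\|\mu).
\]
This proves the Theorem.\qed

\end{document}
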